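\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\alph*)}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{fibthm}{Fibration theorem}
\newtheorem*{chevthm}{Chevalley's theorem with multiplicities}
\newtheorem*{countthm}{Counting theorem}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ulambda}{{\underline{\smash{\lambda}}}}
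\newcommand{\umu}{{\underline{\smash{\mu}}}}
\newcommand{\ukappa}{{\underline{\smash{\kappa}}}}
\newcommand{\urho}{{\underline{\smash{\rho}}}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\ol}{\overline}
\newcommand{\defn}[1]{\textit{#1}}
\DeclareMathOperator{\magn}{mag}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\type}{type}

\title{Fibrations and point counts for $\GL$-varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bik, Draisma, Eggermont and Snowden proved a unirationality theorem and a version of Chevalley's theorem for $\GL$-varieties. We strengthen both by determining fibers. The parametrization of an irreducible $\GL$-variety can be chosen, with the smallest possible linear part, to be generically a Zariski locally trivial fibration whose fiber is a product of general linear groups and an affine space. We deduce that the fibers of any morphism of $\GL$-varieties have classes in the localized Grothendieck ring of the form $\sum_j c_j \bL^{p_j(n)}$, where $n$ is the number of variables and the $p_j$ are finitely many fixed polynomials. We prove the same formula for point counts over all finite fields, with exponents independent of the field. For example, the number of forms of given degree and strength over $\bF_q$ obeys such a formula for every $n \ge 0$.
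\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many varieties of tensors come in sequences $X_0, X_1, X_2, \ldots$, with one member for each dimension of the underlying vector space. Matrices of bounded rank, tensors of bounded slice rank, and forms of bounded border strength are examples. Building on Draisma's noetherianity theorem \cite{Dr}, Bik, Draisma, Eggermont and Snowden \cite{BDES1} treat such a sequence as a single object, a $\GL$-variety. Their shift and decomposition theorems describe this object locally, their unirationality theorem parametrizes it, and their version of Chevalley's theorem shows that images of morphisms are constructible. These results have since been extended to positive characteristic \cite{BDS}, and Chevalley's theorem has been given a functorial form \cite{Bl}. The parametrization can be made surjective \cite{BDES2}, and the singular locus is understood \cite{CDD,CDS}.

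These theorems describe $X_n$ either by charts, whose number grows with $n$, or as the image of a map whose fibers are not known. They do not give global invariants of $X_n$, such as its number of points over a finite field. Exact formulas are available for determinantal varieties, and for reducible forms \cite{GVZ,Hy,GO}, where they come from unique factorization. There is no such uniqueness for an expression like $f=g_1h_1+g_2h_2$. In this paper we measure the failure of uniqueness for arbitrary tensor decompositions, and show that exact formulas always exist.

\subsection{\texorpdfstring{$\GL$}{GL}-varieties}

Let $K$ be a field of characteristic~0 and let $\GL=\bigcup_n \GL_n(K)$. For a tuple of partitions $\ulambda=[\lambda_1,\ldots,\lambda_r]$, let $\bA^{\ulambda}$ be the spectrum of the symmetric algebra on $\bigoplus_i \mathbf{S}_{\lambda_i}(K^{\infty})$. The tuple is \defn{pure} if no $\lambda_i$ is empty. A \defn{$\GL$-variety} is a reduced, locally closed, $\GL$-stable subscheme $X$ of some $\bA^{\ulambda}$; the closed ones are the \defn{affine} $\GL$-varieties. The \defn{$n$th level} $X_n$ is the finite dimensional variety of points of $X$ that involve only the first $n$ basis vectors. Linear maps $g \colon K^n \to K^m$ act on tensors, and we call $gx$ a \defn{restriction} of $x$.

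The unirationality theorem \cite[Theorem~5.4]{BDES1} provides, for irreducible affine $X$, a dominant morphism $B \times \bA^{\ulambda} \to X$ with $B$ a finite dimensional irreducible variety and $\ulambda$ pure. One such tuple is contained in all the others. It is called the \defn{type} of $X$ \cite[\S 8.1]{BDES1}.

\subsection{Structural results}

If the distinct partitions in $\ulambda$ have multiplicities $m_1,\ldots,m_s$, put $G_{\ulambda}=\GL_{m_1} \times \cdots \times \GL_{m_s}$. Our main geometric result is the following.

\begin{fibthm}[Theorem~\ref{thm:fib}]
Let $X$ be an irreducible affine $\GL$-variety of type $\ulambda$. There are an irreducible variety $B$, a morphism $\sigma \colon B \times \bA^{\ulambda} \to X$, a non-empty open $\GL$-subset $U \subset X$, and a polynomial $p$ such that, for every $n$, the map $\sigma^{-1}(U)_n \to U_n$ is a Zariski locally trivial fibration with fiber $G_{\ulambda} \times \bA^{p(n)}$.
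\end{fibthm}

In \cite{BDES1} one has either a parametrization with local sections, whose tuple has been enlarged by shifting, or a typical morphism, which need not have local sections. The fibers are not determined in either case. The theorem above is sharp in three respects: the tuple $\ulambda$ is minimal, the group factor cannot be omitted, and $p$ cannot be taken constant (\S \ref{s:ex}). It complements the main theorem of \cite{BDES2}, which achieves surjectivity by allowing a larger tuple.

Minimality of $\ulambda$ is what makes the theorem usable in inductive arguments. For a field $k \supset K$, let $\cK_k$ be the Grothendieck ring of $k$-varieties, with $\bL=[\bA^1]$ and all $\bL^i-1$ $(i \ge 1)$ inverted. For a morphism $X \to Y$ and a point $y$ of $Y_n$, write $X_{n,y}$ for the fiber of $X_n \to Y_n$. Chevalley's theorem \cite[Theorem~7.13]{BDES1} says that finitely many strata govern whether a fiber is empty. We show that finitely many strata govern its class at every level.

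\begin{chevthm}[Theorem~\ref{thm:chev}]
Let $X \to Y$ be a morphism of $\GL$-varieties. There are integer-valued polynomials $p_1,\ldots,p_r$ and a finite decomposition of $Y$ into locally closed $\GL$-stable strata such that the following holds for every field $k \supset K$.
\begin{enumerate}
\item For every $m$ and every $y \in Y_m(k)$ there are $c_j(y) \in \cK_k$ such that
\[
[X_{n,y}]=\sum_{j=1}^r c_j(y)\, \bL^{p_j(n)} \qquad \text{for all } n \ge m.
\]
\item If $y \in Y_n(k)$ and a restriction $gy \in Y_n(k)$ lie in the same stratum, then $[X_{n,y}]=[X_{n,gy}]$.
\end{enumerate}
\end{chevthm}

There is an $m_0$ such that every $y$ has a restriction of level $m_0$ in its own stratum. By (b), the classes of all fibers therefore already occur over the finite dimensional variety $Y_{m_0}$. When $Y$ is a point, (a) is a formula for $[X_n]$ that holds for every $n \ge 0$. It refines the fact that $\dim X_n$ is eventually polynomial \cite[Proposition~5.10]{BDES1}. Denominators are needed: the skew-symmetric matrices of rank two have class $(\bL^n-1)(\bL^{n-1}-1)/(\bL^2-1)$.

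\subsection{On the characteristic}

Our proof of the fibration theorem uses characteristic~0 throughout, and we do not prove it, or the identity in the Grothendieck ring, in positive characteristic. For point counts, however, a different argument removes every restriction on the field. The terminology is recalled in \S \ref{ss:ffsetup}.

\begin{countthm}[Theorem~\ref{thm:count}]
Let $P$ and $Q$ be polynomial functors over $\bZ$, and let $X \subset Q \times P$ be constructible. Then \textup{(a)} and \textup{(b)} above hold for the projection $X \to Q$ and all finite fields $k=\bF_q$, with $\# X_{n,y}(k)$ in place of $[X_{n,y}]$, with $q$ in place of $\bL$, and with $c_j(y) \in \bQ$. The polynomials and the strata do not depend on $q$.
\end{countthm}

The proof counts a tensor by way of its extensions to a few more variables. The key point is that the weight which corrects for overcounting can be read off from the new variables alone (Proposition~\ref{prop:avg}).

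\subsection{Applications}

We mention two consequences.
\begin{itemize}
\item Fix $d$ and $r$. The number of forms of degree $d$ in $\bF_q[x_1,\ldots,x_n]$ that have strength at most $r$ over $\bF_q$ equals $\sum_j c_j(q)\, q^{p_j(n)}$ for all $q$ and all $n \ge 0$. Here the finitely many polynomials $p_j$ depend only on $d$ and $r$. The same holds for slice rank, for partition rank, and for the image on $\bF_q$-points of any polynomial transformation over $\bZ$ (Corollary~\ref{cor:image}). Finiteness results for such images are proved in \cite{BDR}.
\item For a complex $\GL$-variety $X$, only finitely many simple Hodge structures, up to Tate twist, occur in the groups $H^i_c(X_n,\bQ)$ as $i$ and $n$ vary (Corollary~\ref{cor:hodge}).
\end{itemize}

\subsection{Notation}

We follow \cite{BDES1}, and write $B$ or $C$ for finite dimensional affine varieties. In addition:
\begin{description}[align=right,labelwidth=2.2cm,leftmargin=!]
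\item[$\Omega$] an algebraically closed extension of $K$
\item[$G(n)$] the copy of $\GL$ acting on the basis vectors of index $>n$
\item[$\magn(\ulambda)$] the magnitude, which lists the number of partitions of each size in $\ulambda$; magnitudes are well-ordered lexicographically, largest size first
\item[$\ukappa_+$] the tuple $\ukappa$ with its empty partitions removed
\item[$\Map$] the space of morphisms; $\Map(\bA^{\ulambda},\bA^{\ukappa})$ is a finite dimensional vector space when $\ulambda$ is pure
\end{description}

\section{Background on \texorpdfstring{$\GL$}{GL}-varieties}

\subsection{Levels}

The level $X_n$ is the locus fixed by $G(n)$, so morphisms preserve levels. Restrictions, and the truncation $\bA^{\ulambda} \to \bA^{\ulambda}_n$, preserve closed $\GL$-subvarieties and commute with morphisms of affine $\GL$-varieties. If $X$ is irreducible, then each $X_n$ is irreducible or empty \cite[\S 2.4]{BDES1}. Closed $\GL$-subsets satisfy the descending chain condition \cite{Dr}.

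\begin{lemma} \label{lem:smooth}
Let $\phi \colon X \to Y$ be a dominant morphism of irreducible $\GL$-varieties. There are non-empty open $\GL$-subsets $X' \subset X$ and $Y' \subset Y$ such that, for all $n$, $\phi$ induces a smooth map $X'_n \to Y'_n$ of smooth varieties.
\end{lemma}

\begin{proof}
By \cite[Lemma~7.12]{BDES1} there are an $m$ and non-empty $G(m)$-stable open subsets of $X$ and $Y$ on which $\phi$ is the product of a surjection $B \to C$ of irreducible varieties and a projection $\bA^{\ulambda} \to \bA^{\umu}$. Shrink $B$ and $C$ so that they and the map between them are smooth, and let $X'$ and $Y'$ be the unions of the $\GL$-translates of these open sets. An element of $\GL$ preserves all large levels. So at a given point of $X'_n$, the assertion holds for $X'_{n'} \to Y'_{n'}$ with $n' \gg 0$. Now level $n$ is the fixed locus of a torus acting on level $n'$. The fixed locus of a torus in a smooth variety is smooth, with tangent space the invariant vectors, and taking invariants is exact.
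\end{proof}

\subsection{Definable conditions} \label{ss:def}

The image of a $\GL$-constructible set under a morphism is $\GL$-constructible, and every $\Omega$-point of the image lifts to an $\Omega$-point \cite[Theorem~7.13, Proposition~7.15]{BDES1}. Call a condition \defn{definable} if it is built from $\GL$-constructible conditions by Boolean operations and by quantifiers over points of spaces $\bA^{\ukappa}$; this includes quantifiers over scalars. The two cited results show that a definable condition describes the $\Omega$-points of a $\GL$-constructible set that does not depend on $\Omega$. In particular, if it holds at a geometric generic point of an irreducible $\GL$-variety, then it holds on a non-empty open $\GL$-subset.

\subsection{Non-degenerate points} \label{ss:nondeg}

Let $\ulambda$ be pure. A point of $\bA^{\ulambda}(\Omega)$ is \defn{non-degenerate} if its orbit is dense in $\bA^{\ulambda}_{\Omega}$. Two morphisms that agree at such a point are equal. We need the following facts from \cite[\S 9.1]{BDES1}. In them, $\nu$ is a non-empty partition and morphisms are defined over $\Omega$.
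\begin{enumerate}[label=(N\arabic*)]
\item A point is degenerate if and only if it lies in the image of a morphism $\bA^{\urho} \to \bA^{\ulambda}$ with $\urho$ pure and $\magn(\urho)<\magn(\ulambda)$.
\item The degenerate points of $\bA^{\nu}(\Omega)$ form a linear subspace. A point of $\bA^{\ulambda}(\Omega)$ is non-degenerate if and only if, for each $\nu$, its components of shape $\nu$ are linearly independent modulo this subspace.
\item If $w$ is non-degenerate, then any $x \in \bA^{\ukappa}(\Omega)$ can be written as $f(w,z)$, with $f$ a morphism and $(w,z)$ non-degenerate. (Extend $w$ to a system of variables and apply \cite[Theorem~9.5]{BDES1}.)
\item A morphism $\bA^{\ulambda} \to \bA^{\nu}$ is the sum of its \defn{linear part}, a linear combination of the components of shape $\nu$, and a morphism that depends only on components of size $<|\nu|$. The second summand takes degenerate values.
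\end{enumerate}
For $\urho$ as in (N1), the evaluation map $\Map(\bA^{\urho},\bA^{\ulambda}) \times \bA^{\urho} \to \bA^{\ulambda}$ is not dominant \cite[Proposition~6.1]{BDES1}. Hence a point is degenerate exactly when it lies in a proper closed $\GL$-subvariety defined over $K$. In particular, the notion is unaffected by enlarging $\Omega$.

\section{Minimal presentations} \label{s:pres}

\subsection{Definitions}

Fix a pure tuple $\umu$, a non-degenerate point $u \in \bA^{\umu}(\Omega)$, and a point $x \in \bA^{\ukappa}(\Omega)$. The point $u$ is a parameter, needed for the relative form of our results. For $a,b \in \bA^{\nu}(\Omega)$, write $a \equiv b$ if $a-b$ is the sum of a degenerate point and a linear combination of components of $u$. By (N2), this is equivalent to $(u,a-b)$ being degenerate. We extend $\equiv$ to tuples componentwise.

A \defn{presentation} of $x$ of type $\ulambda$, with $\ulambda$ pure, is a pair $(f,y)$ consisting of a morphism $f \colon \bA^{\umu} \times \bA^{\ulambda} \to \bA^{\ukappa}$ over $\Omega$ and a point $y \in \bA^{\ulambda}(\Omega)$ such that $f(u,y)=x$. There is an obvious presentation of type $\ukappa_+$. Choose $\ulambda$ of minimal magnitude among the types of presentations. By \S \ref{ss:def}, it remains minimal when $\Omega$ is enlarged. From now on, presentations have type $\ulambda$.

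For every presentation $(f,y)$, the point $(u,y)$ is non-degenerate. Otherwise, after a linear change of coordinates, some component of $y$ would be $\equiv 0$. By (N1) it could be replaced by finitely many components of smaller size, which would lower the magnitude.

Let $\nu_1,\ldots,\nu_s$ be the distinct partitions in $\ulambda$, with $|\nu_1| \le \cdots \le |\nu_s|$, and let $m_i$ be the multiplicity of $\nu_i$. We write $y=(y_1,\ldots,y_s)$ with $y_i \in (\bA^{\nu_i})^{m_i}$, and use $\su,\sy,\sz$ for variables. Let $\Gamma$ be the group of automorphisms of $\bA^{\umu} \times \bA^{\ulambda}$ over $\bA^{\umu}$. By (N4), its elements are the maps given by
\[
\gamma_i(\su,\sy)=g_i\sy_i+c_i(\su,\sy_{<i}), \qquad g_i \in \GL_{m_i}, \quad c_i \text{ a morphism}.
\]
Thus $\Gamma$ is an open subset of an affine space, and it contains $G_{\ulambda}$. It acts on presentations by $(f,y) \mapsto (f \circ \gamma^{-1},\gamma(u,y))$.

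\subsection{Uniqueness}

The action of $\Gamma$ is not transitive in general. For instance, the cubic $\ell_1q_1+\ell_2q_2$ is unchanged when $(q_1,q_2)$ is replaced by $(q_1+\ell\ell_2,\,q_2-\ell\ell_1)$, for any linear form $\ell$. The action is, however, transitive modulo $\equiv$.

\begin{proposition} \label{prop:unique}
Let $(f,y)$ and $(f',y')$ be presentations. There is a $\gamma \in \Gamma(\Omega)$ with $f'=f \circ \gamma$ and $y \equiv \gamma(u,y')$. If $y_{<i}=y'_{<i}$, then one can take $\gamma_{<i}=\sy_{<i}$.
\end{proposition}

\begin{proof}
By (N3), write $y=a(u,y',z)$ with $(u,y',z)$ non-degenerate. The identity
\begin{equation} \label{eq:ident}
f(\su,a(\su,\sy,\sz))=f'(\su,\sy)
\end{equation}
holds at this point, and hence everywhere. Let $N$ be the linear part of $a$ in $\sz$. We claim that $N=0$.

Suppose not. Regard $N$ as a linear map between multiplicity spaces, and choose a vector $v$, of a single shape, with $Nv \ne 0$. Choose a linear morphism $A$ in the opposite direction with $A(Nv)=-v$. Then $1+NA$ is singular. Put $y''=a(u,y',z+Ay)$. By \eqref{eq:ident}, $(f,y'')$ is a presentation. By (N4), $y'' \equiv (1+NA)y$, so $(u,y'')$ is degenerate. This contradiction proves the claim.

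Put $\gamma=a(\su,\sy,0)$. Since $N=0$, we have $y \equiv \gamma(u,y')$. The components of $y$ are independent modulo $\equiv$, so the linear part of $\gamma$ in $\sy$ is invertible and $\gamma \in \Gamma(\Omega)$. Setting $\sz=0$ in \eqref{eq:ident} gives $f'=f \circ \gamma$. If $y_{<i}=y'_{<i}$, then $a_{<i}$ and $\sy_{<i}$ agree at a non-degenerate point, and so are equal.
\end{proof}

\subsection{Linearity}

The remaining ambiguity is linear, one block at a time.

\begin{proposition} \label{prop:linear}
Let $(f,y)$ be a presentation and let $1 \le i \le s$. Let $S$ be the set of blocks $y'_i$, where $(f',y')$ runs over the presentations with $y'_{<i}=y_{<i}$. Then the $\equiv$-classes in $S$ are affine subspaces, and $\GL_{m_i}(\Omega)$ permutes them simply transitively.
\end{proposition}

\begin{proof}
The group preserves $S$. It is transitive on classes by Proposition~\ref{prop:unique}, and acts freely on them because $(u,y)$ is non-degenerate. It remains to show that
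\[
\Delta=\{\delta \equiv 0 : y_i+\delta \in S\}
\]
is a linear subspace.

Let $\delta',\delta'' \in \Delta$ come from presentations $(f',y')$ and $(f'',y'')$. Write $y'=a(u,y,z)$ with $(u,y,z)$ non-degenerate. Then
\[
f'(\su,a(\su,\sy,\sz))=f(\su,\sy), \qquad a_{<i}=\sy_{<i}, \qquad a_i=\sy_i+c(\su,\sy_{<i},\sz)
\]
for some morphism $c$. The first two identities hold at $(u,y,z)$, and the third follows from (N2), (N4) and $y'_i \equiv y_i$. Note that $\delta'=c(u,y_{<i},z)$. Proposition~\ref{prop:unique} gives $\gamma$ with $f''=f \circ \gamma$ and $\gamma_{<i}=\sy_{<i}$. Since $y''_i \equiv y_i$, we have $\gamma_i=\sy_i+c'(\su,\sy_{<i})$. Now
\[
x=f(u,\gamma(u,y''))=f'\bigl(u,a(u,\gamma(u,y''),z)\bigr).
\]
This presentation begins with $y_{<i}$, and its $i$th block is $y_i+\delta''+c'(u,y_{<i})+\delta'$. An element of $\Gamma(\Omega)$ removes the term $c'(u,y_{<i})$. Hence $\delta'+\delta'' \in \Delta$.

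For $\delta \in \Delta$, the set $\{t \in \Omega : y_i+t\delta \in S\}$ is constructible by \S \ref{ss:def}. It is closed under addition and contains~1. As the characteristic is~0, it is infinite, and hence cofinite. Every element of $\Omega$ is a sum of two elements of a cofinite set, so the set is all of $\Omega$.
\end{proof}

\section{The fibration theorem}

\subsection{Statement}

We prove a relative version. The statement in the introduction is the case where $\umu$ is the empty tuple.

\begin{theorem} \label{thm:fib}
Let $\umu$ be pure, and let $X \subset \bA^{\umu} \times \bA^{\ukappa}$ be an irreducible closed $\GL$-subvariety that dominates $\bA^{\umu}$. There are a pure tuple $\ulambda$, an irreducible variety $B$, a morphism
\[
\sigma \colon E=B \times \bA^{\umu} \times \bA^{\ulambda} \to X
\]
over $\bA^{\umu}$, a non-empty open $\GL$-subset $U \subset X$, and a polynomial $p$ with the following properties.
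\begin{enumerate}
\item For every $n$, the variety $U_n$ is smooth, and $\sigma^{-1}(U)_n \to U_n$ is a Zariski locally trivial fibration with fiber $G_{\ulambda} \times \bA^{p(n)}$.
\item Either $\magn(\ulambda)<\magn(\ukappa_+)$, or $X=C \times \bA^{\umu} \times \bA^{\ukappa_+}$ for a variety $C$. If $\umu$ is empty, then $\ulambda=\type(X)$.
\item The group $\Gamma$ of automorphisms of $\bA^{\umu} \times \bA^{\ulambda}$ over $\bA^{\umu}$ acts on $B$, and $\sigma$ is invariant under the diagonal action on $E$. Every non-empty $\Gamma$-stable open $\GL$-subset of $E$ contains $\sigma^{-1}(U')$ for some non-empty open $\GL$-subset $U' \subset X$.
\end{enumerate}
\end{theorem}

By noetherian induction, every $\GL$-variety is a finite disjoint union of locally closed $\GL$-subvarieties $U$ as in (a). In the decomposition theorem \cite[Theorem~7.8]{BDES1}, a stratum is described by the translates of $G(m)$-stable charts. Here it is described by one $\GL$-equivariant fibration.

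\subsection{A lemma on finite dimensional varieties}

We will twice use a consequence of Zariski's main theorem: in characteristic~0, a morphism from an irreducible variety to a smooth variety that is bijective on geometric points is an isomorphism.

\begin{lemma} \label{lem:torsor}
Let $T$ be a smooth irreducible variety, $V$ a finite dimensional vector space, and $S \subset T \times V^m$ an irreducible, locally closed, $\GL_m$-stable subvariety that is smooth and surjective over $T$. Let $R \subset S \times_T S$ be a closed subvariety. Suppose that on each geometric fiber of $S \to T$ it defines an equivalence relation whose classes are affine subspaces, permuted simply transitively by $\GL_m$. Then $S \to T$ factors equivariantly through a $\GL_m$-torsor $T' \to T$, and $S \to T'$ is a torsor under a vector bundle.
\end{lemma}

\begin{proof}
The fibers of the first projection $R \to S$ are affine spaces of dimension $\dim S-\dim T-m^2$. The closure of the generic fiber contains the diagonal. It therefore meets every fiber, and so contains every fiber for reasons of dimension. Thus $R$ is irreducible.

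The map $\GL_m \times R \to S \times_T S$, $(g,s,s') \mapsto (s,gs')$, is bijective, and hence an isomorphism. In particular, $R \to S$ is smooth. The resulting morphism $S \times_T S \to \GL_m$ is a cocycle. By descent, it defines a $\GL_m$-torsor $T' \to T$ and an equivariant map $S \to T'$ whose fibers are the equivalence classes. After base change along $S \to T$, this map becomes $\GL_m \times R \to \GL_m \times S$, so it is smooth and surjective.

It follows that $S \to T'$ has sections \'etale locally. The vertical tangent spaces along a section form a subbundle of the trivial bundle with fiber $V^m$. Since the fibers are affine subspaces, this subbundle does not depend on the section, and $S$ is its translate by the section.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fib}}

Let $(u,x) \in X(\Omega)$ lie over the generic point of $X$. By \S \ref{ss:nondeg}, $u$ is non-degenerate. Choose a minimal type $\ulambda$ and a presentation $(f,y)$ as in \S \ref{s:pres}. Let $B$ be the smallest closed $K$-subvariety of $\Map(\bA^{\umu} \times \bA^{\ulambda},\bA^{\ukappa})$ that contains the $\Gamma$-orbit of $f$. It is irreducible and $\Gamma$-stable. Define $\sigma(b,\su,\sy)=(\su,b(\su,\sy))$.

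\medskip\noindent\textit{Step 1: parts (b) and (c).}
Let $(f',y')$ be a presentation of $x$ over any algebraically closed extension of $\Omega$. By Proposition~\ref{prop:unique}, $f'$ lies in the $\Gamma$-orbit of $f$. Moreover, $(u,y')$ is non-degenerate. So $(f',u,y')$ lies in no proper closed $\Gamma$-stable $\GL$-subset $Z$ of $E$. Applied to $\sigma^{-1}(X)$, this shows that $\sigma$ maps into $X$. Every point of $E$ over the generic point of $X$ is represented by such a triple. Thus $\sigma(Z)$ misses the generic point, and Chevalley's theorem gives (c).

Write $x=(x_0,x_+)$ with $x_+ \in \bA^{\ukappa_+}$. If $\magn(\ulambda)=\magn(\ukappa_+)$, then the obvious presentation has minimal magnitude, so $(u,x_+)$ is non-degenerate. Then $X=C \times \bA^{\umu} \times \bA^{\ukappa_+}$, with $C$ the closure of $x_0$. Now suppose $\umu$ is empty. Since $\sigma$ is dominant, $\type(X) \subset \ulambda$. Lifting $x$ along a dominant morphism $B' \times \bA^{\type(X)} \to X$ gives a presentation of type $\type(X)$, so equality holds. This proves (b).

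\medskip\noindent\textit{Step 2: a smooth tower.}
Start with a non-empty open $\GL$-subset $U$ that lies in the image of $\sigma$ and has smooth levels. We will shrink it finitely many times. Put $W=\sigma^{-1}(U)$. For $0 \le i \le s$, let $\sigma^i$ be the $\Gamma$-equivariant map $(\sigma,\sy_1,\ldots,\sy_i)$ on $E$, let $X^i$ be the closure of its image, and put $W^i=\sigma^i(W)$. We obtain a tower
\[
W \to W^s \to \cdots \to W^1 \to W^0=U.
\]
Apply Lemma~\ref{lem:smooth} to $X^i \to X^{i-1}$. Shrink the resulting open subset of $X^i$ so that it lies in the image of $\sigma^i$, and take the union of its $\Gamma(K)$-translates. By (c), this union contains $W^i$ once $U$ is small enough. Then $W^i$ is open in $X^i$, and each $W^i_n \to W^{i-1}_n$ is a smooth map of smooth varieties, each irreducible or empty. This map is surjective: lift a point of $W^{i-1}_n$ to $W$, and truncate the lift to level $n$.

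Over the generic point of $X$, the map $W \to W^s$ is injective, because a morphism is determined by its value at a non-degenerate point. Injectivity is definable, so we may assume that it holds over $U$. Then $W_n \to W^s_n$ is bijective, and hence an isomorphism.

\medskip\noindent\textit{Step 3: spreading out the relation $\equiv$.}
Fix $i \ge 1$, and let $F=W^i \times_{W^{i-1}} W^i$. For a proper closed $\GL$-subvariety $N \subset \bA^{\umu} \times \bA^{\nu_i}$, let $R_N \subset F$ be the closed subset where $(\su,\delta) \in N$ for each component $\delta$ of $\sy_i-\sy'_i$. Let $F_N$ be the $\GL$-constructible set obtained from $R_N$ by letting $\GL_{m_i}$ act on $\sy'_i$.

By Proposition~\ref{prop:linear} and \S \ref{ss:nondeg}, each point of the generic fiber of $F \to X$ lies in some $F_N$. We claim that a single $N$ works for the whole generic fiber. Let $Z \subset F$ be an irreducible closed $\GL$-subset that meets this fiber. Its generic point lies in the fiber, so some $F_N$ contains a non-empty open $\GL$-subset of $Z$. The claim follows by noetherian induction, since a finite union of the sets $N$ is again proper.

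Fix this $N$. On the generic fiber, $R_N$ is contained in the relation $\equiv$. It is equal to it, because $\GL_{m_i}$ acts freely on $\equiv$-classes. So over $(u,x)$ the following holds: on each fiber of $W^i \to W^{i-1}$, the set $R_N$ defines an equivalence relation whose classes are affine subspaces, permuted simply transitively by $\GL_{m_i}$. This condition is definable, so we may assume that it holds over all of $U$. It then holds at each level $n$ as well. Indeed, the points of level $n$ in $(\bA^{\nu_i})^{m_i}$ form a $\GL_{m_i}$-stable linear subspace, and by Step~2 this subspace meets every fiber over $W^{i-1}_n$. Hence Lemma~\ref{lem:torsor} applies to $W^i_n \to W^{i-1}_n$.

\medskip\noindent\textit{Step 4: local triviality.}
We use Lindel's theorem \cite{Li}: if $D$ is a smooth affine variety, then every vector bundle on $D \times \bA^e$ is pulled back from $D$. Put $G_i=\GL_{m_1} \times \cdots \times \GL_{m_i}$. We show by induction on $i$ that each point of $U_n$ has an affine neighborhood $D$ over which $W^i_n$ is $G_i$-equivariantly isomorphic to $D \times G_i \times \bA^e$ for some $e$.

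Assume this for $i-1$. Let $T=D \times \{1\} \times \bA^e$, and let $S$ be its preimage in $W^i_n$. The part of $W^i_n$ over $D$ is then $G_{i-1} \times S$. By Lindel's theorem, after shrinking $D$ the $\GL_{m_i}$-torsor of Lemma~\ref{lem:torsor} is trivial over $T$. Thus $S=\GL_{m_i} \times S'$, where $S' \to T$ is a torsor under a vector bundle. After shrinking $D$ again this bundle is trivial, and the torsor is trivial because $T$ is affine. This completes the induction.

It remains to see that the fiber dimension $\dim E_n-\dim U_n$ is given by one polynomial for all $n$ with $U_n \ne \emptyset$. The first term is a polynomial in $n$. Let $m$ be minimal with $U_m \ne \emptyset$, and pick a geometric point of $U_m$. The tangent spaces to the varieties $X_{m+n}$ at this point form a subfunctor of a shift of the ambient polynomial functor. So $\dim U_{m+n}$ is a polynomial in $n$ for all $n \ge 0$. \qed

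\section{Chevalley's theorem with multiplicities}

\subsection{Families over an affine space}

We first treat bases of the form $C \times \bA^{\umu}$. Let $\Lambda$ be the ring obtained from $\bZ[\bL]$ by inverting $\bL$ and all $\bL^i-1$. The class $[G_{\ulambda}]$ is a unit in $\Lambda$.

\begin{proposition} \label{prop:class}
Let $Y=C \times \bA^{\umu}$, with $C$ irreducible and $\umu$ pure, and let $X \subset Y \times \bA^{\ukappa}$ be $\GL$-constructible. There are a non-empty open $\GL$-subset $Y' \subset Y$ and finitely many morphisms of varieties $B_j \to C$, elements $a_j \in \Lambda$, and integer-valued polynomials $p_j$ such that
\[
[X_{n,y}]=\sum_j a_j\,[B_{j,c}]\,\bL^{p_j(n)} \quad \text{in } \cK_k
\]
for all $n$, all fields $k \supset K$, and all $y=(c,u) \in Y'_n(k)$.
\end{proposition}

\begin{proof}
We use induction on $\magn(\ukappa_+)$, and then noetherian induction on the closure of $X$. The conclusion is preserved by disjoint unions and by differences of nested sets. We may therefore assume that $X$ is closed and irreducible, and it suffices to prove the conclusion for one non-empty open $\GL$-subset of $X$.

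If $X$ does not dominate $Y$, choose $Y'$ disjoint from its image. Otherwise, embed $C$ in an affine space, regard that space as a factor of $\bA^{\ukappa}$, and apply Theorem~\ref{thm:fib}. If $X=C' \times \bA^{\umu} \times \bA^{\ukappa_+}$, the conclusion is clear. In the remaining case $\magn(\ulambda)<\magn(\ukappa_+)$. The composite $E \to X \to C$ is $\GL$-invariant, so it factors through a map $B \to C$. Using the graph of this map, regard $W=\sigma^{-1}(U)$ as a $\GL$-constructible subset of $Y \times \bA^r \times \bA^{\ulambda}$ for some $r$. The inductive hypothesis applies to $W$. Since
\[
[U_{n,y}]=[G_{\ulambda}]^{-1}\,\bL^{-p(n)}\,[W_{n,y}],
\]
the conclusion holds for $U$.
\end{proof}

\subsection{The general case}

Pulling back along a fibration removes the assumption on the base.

\begin{theorem} \label{thm:chev}
Let $X \to Y$ be a morphism of $\GL$-varieties. There are a finite set $\Pi$ of integer-valued polynomials and a finite decomposition of $Y$ into locally closed $\GL$-stable strata such that, for every field $k \supset K$:
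\begin{enumerate}
\item For $y \in Y_m(k)$, the sequence $([X_{n,y}])_{n \ge m}$ is a $\cK_k$-linear combination of the sequences $\bL^{p(n)}$ with $p \in \Pi$.
\item If $y \in Y_n(k)$ and $g \colon k^n \to k^n$ is linear, and $y$ and $gy$ lie in the same stratum, then $[X_{n,y}]=[X_{n,gy}]$.
\end{enumerate}
\end{theorem}

\begin{proof}
By noetherian induction, it suffices to assume that $Y$ is irreducible and to construct one non-empty open stratum. Replace $X$ by its graph in $Y \times \bA^{\ukappa}$. Apply Theorem~\ref{thm:fib} to $\ol{Y}$, with $\umu$ empty, to get $\sigma \colon B \times \bA^{\ulambda} \to \ol{Y}$ and $U \subset Y$. Proposition~\ref{prop:class}, applied to the pullback of $X$, gives an open set $Y' \subset B \times \bA^{\ulambda}$ and polynomials $p_j$. By Theorem~\ref{thm:fib}(c), we may shrink $U$ so that $\sigma^{-1}(U) \subset \Gamma(K) \cdot Y'$. This $U$ is our stratum.

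A point $y \in U_m(k)$ lifts to a $k$-point $(b,u)$ of level $m$, by Theorem~\ref{thm:fib}(a). Since $\Gamma$ preserves levels and $\sigma$, we can move this lift into $Y'$. This gives (a). In the situation of (b), the point $(b,gu)$ lifts $gy$. A general $\gamma \in \Gamma(K)$ moves both $(b,u)$ and $(b,gu)$ into $Y'$. The two resulting points have the same coordinate $\gamma b$ in $B$, so Proposition~\ref{prop:class} gives the same class for both fibers.
\end{proof}

\subsection{Hodge structures}

The fibration theorem also controls information that may cancel in the Grothendieck ring.

\begin{corollary} \label{cor:hodge}
Let $X$ be a $\GL$-variety over $\bC$. Up to Tate twist, only finitely many simple Hodge structures occur as subquotients of the groups $H^i_c(X_n,\bQ)$, for $i,n \ge 0$.
\end{corollary}

\begin{proof}
Repeat the induction of Proposition~\ref{prop:class} with $Y$ a point. The assertion holds for $C \times \bA^{\ukappa_+}$. By the long exact sequence, if it holds for two among a $\GL$-variety, an open $\GL$-subset, and the complement, then it holds for the third. So it suffices to pass from $W$ to $U$.

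Since $W_n \to U_n$ is Zariski locally trivial over a smooth irreducible base, it has trivial monodromy. Its Leray spectral sequence is a spectral sequence of mixed Hodge structures \cite{Sa}, with
\[
E_2^{a,b}=H^a_c(U_n) \otimes H^b_c(G_{\ulambda} \times \bA^{p(n)}).
\]
The second factor is of Tate type. Given a simple Hodge structure, take $a$ minimal such that a Tate twist of it occurs in $H^a_c(U_n)$, and $b$ minimal such that the second factor is non-zero. No differential leaves $E^{a,b}$, and those arriving come from smaller $a$. Hence a Tate twist of the structure occurs in $H^{a+b}_c(W_n)$.
\end{proof}

\section{The counting theorem}

\subsection{Statement} \label{ss:ffsetup}

This section does not depend on the previous ones. Let $\cO$ be $\bZ[1/N]$ or a finite prime field. A \defn{polynomial functor} $P$ over $\cO$ is a strict polynomial functor of bounded degree from finite free $\cO$-modules to finite free $\cO$-modules. Examples are direct sums of tensor, symmetric and exterior powers. We write $P_n$ for the affine space $P(\cO^n)$. We can evaluate $P$ on a finite dimensional vector space over any field $k$ over $\cO$. For $x \in P(V \oplus W)$, let $x|_V$ be its image under the projection to $V$; we say that $x$ \defn{extends} $x|_V$. The shift $\Sh_m P$ is the functor $V \mapsto P(k^m \oplus V)$.

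A \defn{closed subset} $X \subset P$ is a sequence of closed subsets $X_n \subset P_n$ whose $k$-points form a subfunctor $V \mapsto X(V)$, for every $k$. Open subsets are complements of closed ones, and constructible subsets are finite Boolean combinations. Closed subsets satisfy the descending chain condition \cite{BDD}.

\begin{theorem} \label{thm:count}
Let $P$ and $Q$ be polynomial functors over $\cO$, and let $X \subset Q \times P$ be constructible. There are a finite set $\Pi$ of integer-valued polynomials and a finite decomposition of $Q$ into locally closed strata such that, for every finite field $k=\bF_q$ over $\cO$:
\begin{enumerate}
\item For $y \in Q_l(k)$, the sequence $(\# X_{n,y}(k))_{n \ge l}$ is a $\bQ$-linear combination of the sequences $q^{p(n)}$ with $p \in \Pi$.
\item If $y \in Q_n(k)$ and $g \colon k^n \to k^n$ is linear, and $y$ and $gy$ lie in the same stratum, then $\# X_{n,y}(k)=\# X_{n,gy}(k)$.
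\end{enumerate}
\end{theorem}

We record some elementary facts. By noetherianity, a closed subset is defined by finitely many polynomials $F$ on some $P_m$, in the sense that it consists of the $x$ with $F(\varphi x)=0$ for all these $F$ and all linear maps $\varphi$ over $\ol{k}$. If $X$ is irreducible, then so is each $X_n$, because a product $F(\varphi x)F'(\varphi x)$ vanishes for all $\varphi$ only if one factor does. Hence $\Sh_m X$ is irreducible too.

A point of $X$ that has a restriction in an open subset $U$ lies in $U$. Conversely, for $m$ large in terms of $U$, every $k$-point $x$ of $U$ has a \emph{$k$-rational} restriction in $U_m$. Indeed, for some equation $F$ of $X \setminus U$, the polynomial $\varphi \mapsto F(\varphi x)$ has a non-zero monomial. This monomial involves boundedly many columns of $\varphi$, and we project onto those coordinates. Finally, for an open set $B \subset X_m$, the points of $X$ having a restriction over $\ol{k}$ in $B$ form an open subset, which we say is \defn{generated} by $B$.

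We will argue by induction on $P$, for all $\cO$ and $Q$ at once. Functors are ordered first by their degree $d$, and then by the rank of their degree $d$ part evaluated on $\cO^d$. Let $d>0$. When we study a dense open subset of an irreducible $X$, we may replace $\cO$ by $\bF_p$ if $X$ lies over the prime $p$, and otherwise invert finitely many primes. We can then choose a subfunctor $R$ of the degree $d$ part such that $P/R$ is a polynomial functor and $R$ is simple over every field. Over $\bZ[1/N]$, take a Schur functor. Over $\bF_p$, any simple subfunctor is absolutely simple. Both $P/R$ and $(\Sh_m P)/R$ are smaller than $P$.

\subsection{Extending tensors}

In this subsection and the next, $X \subset Q \times P$ is closed and irreducible, $\pi$ is the projection to $Q$, and $Y$ is the closure of $\pi(X)$. Lemma~\ref{lem:embed} below is a form of Draisma's embedding argument \cite{Dr,BDD}. Over a field, Lemma~\ref{lem:ext} is essentially the relative shift theorem \cite[Theorem~6.3]{BDS}. We include proofs because we need these statements uniformly over $\cO$.

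\begin{lemma} \label{lem:const}
Let $Y_1 \subset Q$ be closed and irreducible, and let $Z \subset Q \times \bA^r$ be closed, where $\bA^r$ is a constant functor. There is a non-empty open $Y_1' \subset Y_1$ such that $Z_y=Z_{gy}$ whenever $y$ and $gy$ lie in $Y_1'$.
\end{lemma}

\begin{proof}
Let $I_y$ be the span of the polynomials $F(\varphi y,-)$ on $\bA^r$, where $F$ runs over the defining equations of $Z$ and $\varphi$ over linear maps. This space has bounded dimension and cuts out $Z_y$. We have $I_{gy} \subset I_y$. Take for $Y'_1$ the open subset where $\dim I_y$ is maximal.
\end{proof}

\begin{lemma} \label{lem:embed}
Suppose $X$ is not stable under translation by $R$. Then there is a non-empty open $U \subset X$ such that, for every $m$, the projection $\rho$ from $\Sh_m X$ to $\Sh_m Q \times (\Sh_m P)/R$ is injective on geometric points, and finite at each level, over $U_m$.
\end{lemma}

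Here ``over $U_m$'' refers to the map $x \mapsto x|_{k^m}$, which factors through $\rho$. In particular, $\rho$ carries constructible subsets lying over $U_m$ to constructible subsets, bijectively on points over finite fields.

\begin{proof}
For a polynomial $F$ on $Q_n \times P_n$, write $F(z+r)=\sum_i F_i(z;r)$, with $F_i$ homogeneous of degree $i$ in $r \in R_n$. Take $i \ge 1$ minimal such that, for some $n$ and some $F$ vanishing on $X_n$, the polynomial $F_i$ does not vanish on $X_n \times R_n$. We have
\[
F_i(z;r+r')=\sum_{j=0}^i \bigl(F_j(-;r)\bigr)_{i-j}(z;r').
\]
For $z \in X_n$, the terms with $0<j<i$ vanish, by two applications of minimality. So $F_i(z;-)$ is additive. Let $U$ be generated by the open subset of $X_n$ where $F_i(z;-) \ne 0$.

Let $k$ be algebraically closed. Suppose that $x$ and $x+r$ lie in $X(k^m \oplus V)$, where $r \in R(V)$ and $b=x|_{k^m} \in U$. Choose $\varphi \colon k^m \to k^n$ with $F_i(\varphi b;-) \ne 0$. For $\psi \colon V \to k^n$ and $t \in k$, let $z_t$ be the image of $x$ under $\varphi+t\psi \colon k^m \oplus V \to k^n$. Both $z_t$ and $z_t+t^d\psi r$ lie in $X_n$, so
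\[
\sum_{j \ge i} t^{dj}F_j(z_t;\psi r)=0.
\]
Dividing by $t^{di}$ and setting $t=0$ gives $F_i(\varphi b;\psi r)=0$. The elements $r$ that satisfy this for all $\psi$ form a proper linear subfunctor of $R$ over $k$. Hence $r=0$, which proves injectivity.

Scaling $V$ grades the coordinate rings, with the base $U_m$ in degree~0. By injectivity, the preimage under $\rho$ of the zero section is the zero section. The graded Nakayama lemma now shows that $\rho$ is finite.
\end{proof}

For $x \in X(V)$, and $y' \in Y(V \oplus W)$ extending $\pi(x)$, let $\Ex(x,y')$ be the set of $x' \in X(V \oplus W)$ that extend $x$ and satisfy $\pi(x')=y'$.

\begin{lemma} \label{lem:ext}
There are a non-empty open $U \subset X$, an integer $m_0$, and an integer-valued polynomial $\delta$ with the following properties. Let $k=\bF_q$, and let $x \in U(V)$ with $\dim V \ge m_0$.
\begin{enumerate}
\item For every $y' \in Y(V \oplus W)$ extending $\pi(x)$, the set $\Ex(x,y')$ has $q^{\delta(\dim (V \oplus W))-\delta(\dim V)}$ elements.
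\item For every $y' \in Y(V \oplus W \oplus W')$ extending $\pi(x)$, all fibers of the map
\[
\Ex(x,y') \to \Ex(x,y'|_{V \oplus W}) \times \Ex(x,y'|_{V \oplus W'})
\]
have the same number of elements.
\end{enumerate}
\end{lemma}

\begin{proof}
For a geometric point $b$ of $X_{m}$, let $X^b$ be the functor sending $V$ to the variety of extensions of $b$ in $X(k^{m} \oplus V)$. We claim that there are an $m_0$ and a non-empty open $B \subset X_{m_0}$ such that, for $b \in B$, the map $X^b \to Y^{\pi(b)}$ is a composite of finite bijections and of torsors under polynomial functors $A_1,\ldots,A_e$. Here the $A_j$ are independent of $b$ and satisfy $A_j(0)=0$.

We use induction on $P$. If $P$ is constant, Lemma~\ref{lem:const} lets us choose $B$ so that the map is a bijective closed immersion. If $X$ is stable under $R$, apply the inductive hypothesis to $X/R \subset Q \times P/R$ and pull back its open set. This adds one torsor, under the functor $V \mapsto \ker(R(k^{m_0} \oplus V) \to R(k^{m_0}))$. Otherwise, take $U$ as in Lemma~\ref{lem:embed} and $m$ with $U_m \ne \emptyset$. Apply the inductive hypothesis to the closure of $\rho(\Sh_m X)$, which dominates $\Sh_m Y$, and pull back the part of its open set that lies over $U_m$. This adds one finite bijection, and proves the claim.

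Let $U$ be generated by $B$, and define $\delta$ by $\delta(m_0+n)=\sum_j \dim A_j(k^n)$. Given $x$, we can write $V_{\ol{k}}=\ol{k}{}^{m_0} \oplus V_0$ so that $x \in X^b(V_0)$ with $b \in B$. For each $A=A_j$, the maps
\[
A(V_0 \oplus W) \to A(V_0), \qquad A(V_0 \oplus W \oplus W') \to A(V_0 \oplus W) \times_{A(V_0)} A(V_0 \oplus W')
\]
are surjective. The set in (a) and the fibers in (b) are the $k$-points of varieties over $k$. Over $\ol{k}$, these varieties are built from a point by finite bijections and by torsors under the kernels of the displayed maps. Each is therefore geometrically irreducible, with compactly supported $\ell$-adic cohomology only in top degree. By the Grothendieck--Lefschetz trace formula, it has $q^{\dim}$ rational points. Its dimension is the sum of the dimensions of the kernels, which gives (a) and (b).
\end{proof}

\subsection{Two summation formulas}

Let $k=\bF_q$. A $\bQ$-valued function $c$ on the $k$-points of a locally closed set $U$, of all levels, is \defn{invariant} if $c(gx)=c(x)$ whenever $x$ and $gx$ lie in $U$.

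Since $P(V_1) \cap P(V_2)=P(V_1 \cap V_2)$, each tensor has a smallest supporting subspace, which is defined over $k$ by Galois descent. Its dimension is the \defn{width} of the tensor. Width at most $r$ is a closed condition, because Grassmannians are proper.

Suppose first that $X$ has bounded width. Let $U \subset X$ be a non-empty open subset on which $x$ and $\pi(x)$ have their maximal widths $r$ and $r'$. Every $y$ of width $r'$ is conjugate to a point of $Q_{r'}$. For such a point, sorting the $x$ by their support gives
\begin{equation} \label{eq:width}
\sum_{x \in U_{n,y}(k)} c(x)=\binom{n-r'}{r-r'}_{\!q}\ \sum_{x \in U_{r,y}(k)} c(x) \qquad (n \ge r')
\end{equation}
for every invariant $c$. The Gaussian binomial coefficient is a polynomial in $q^n$ of degree $r-r'$.

Now suppose that $X$ has unbounded width. Call a non-empty open $U \subset X$ \defn{good} if it lies in the open set of Lemma~\ref{lem:ext} and contains no point of width $<m_0$. Then $U_n$ is empty for $n<m_0$, so the lemma applies to all points of $U$. Every non-empty open subset of $X$ contains a good one. Fix a good $U$, and an $m$ such that every point of $U$ has a rational restriction in $U_m$. For $b \in U_m(k)$ and $z \in Y(k^m \oplus k^n)$, put
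\[
N_n(b,z)=\#\{x' \in X(k^m \oplus k^n) : \pi(x')=z,\ x'|_{k^m}=b,\ x'|_{k^n} \in U\}.
\]
Let $W=W_1 \oplus \cdots \oplus W_s$, with each $W_i=k^m$. For $y' \in Y(W \oplus V)$, write $y'_i=y'|_{W_i \oplus V}$. We say that $y'$ \defn{covers} $x \in U(V)$ if it extends $\pi(x)$ and, for some $i$, there is an $x' \in \Ex(x,y'_i)$ with $x'|_{W_i} \in U$.

\begin{proposition} \label{prop:avg}
There are rational numbers $w_i(b,\beta)$, for $b \in U_m(k)$ and $\beta \in Y(W)$, with the following property. If $y' \in Y(W \oplus k^n)$ extends $y \in Y_n(k)$ and covers every point of $U_{n,y}(k)$, then for every invariant $c$,
\[
\sum_{x \in U_{n,y}(k)} c(x)=q^{\delta(n)-\delta(n+m)} \sum_{i=1}^s \sum_{b \in U_m(k)} c(b)\, w_i(b,y'|_W)\, N_n(b,y'_i).
\]
\end{proposition}

\begin{proof}
Let $x \in U(V)$, and let $y' \in Y(W \oplus V)$ extend $\pi(x)$. Put
\[
\Theta(x,y')=\sum_{i=1}^s \frac{\#\{x' \in \Ex(x,y'_i) : x'|_{W_i} \in U\}}{\#\Ex(x,y'_i)}.
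\]
Suppose that $V=V_1 \oplus V_2$ and $x|_{V_1} \in U$. By Lemma~\ref{lem:ext}(b), applied to $x|_{V_1}$, all fibers of the map $\Ex(x,y'_i) \to \Ex(x|_{V_1},y'|_{W_i \oplus V_1})$ have the same size. This map does not change $x'|_{W_i}$. Hence
\begin{equation} \label{eq:theta}
\Theta(x,y')=\Theta(x|_{V_1},y'|_{W \oplus V_1}).
\end{equation}
For $\beta \in Y(W)$, let $\beta^{(i)} \in Y(W \oplus W_i)$ be its image under the linear map that duplicates $W_i$. Put $w_i(b,\beta)=1/\Theta(b,\beta^{(i)})$ whenever this is defined, and $w_i(b,\beta)=0$ otherwise.

Now let $x' \in \Ex(x,y'_i)$, and suppose that $b=x'|_{W_i}$ lies in $U$. Let $y'' \in Y(W \oplus W_i \oplus V)$ be obtained from $y'$ by duplicating $W_i$. Apply \eqref{eq:theta} to $(x',y'')$, once for each of the two summands of $W_i \oplus V$. We obtain
\[
\Theta(x,y')=\Theta(x',y'')=\Theta\bigl(b,(y'|_W)^{(i)}\bigr).
\]
Likewise $c(x)=c(x')=c(b)$. The double sum in the statement is therefore the sum of $c(x)/\Theta(x,y')$ over all such triples $(x,i,x')$ with $x \in U_{n,y}(k)$. By Lemma~\ref{lem:ext}(a), a given $x$ occurs in $q^{\delta(n+m)-\delta(n)}\Theta(x,y')$ triples. This number is positive, since $y'$ covers $x$. The formula follows.
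\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}

We use induction on $P$, and then noetherian induction on the closure of $X$. By additivity we may assume that $X$ is closed and irreducible, and it suffices to prove the theorem for one non-empty open subset $U \subset X$. It also suffices to prove (b) for $y$ and $gy$ in one non-empty open subset of $Y$, since we can then intersect $U$ with its preimage.

There are three easy cases. If $P$ is constant, then $X_{n,y}$ does not depend on $n$, and (b) is Lemma~\ref{lem:const}. If $X$ is stable under $R$, its fiber counts are those of $X/R$ multiplied by $q^{\dim R(k^n)}$, and the inductive hypothesis applies. If $X$ has bounded width, then (a) follows from \eqref{eq:width}, and (b) holds because a restriction of $y$ of the same width is conjugate to $y$.

In the remaining case, choose a good $U$ inside the open set of Lemma~\ref{lem:embed}, and choose $m$ as above. By that lemma, the numbers $N_n(b,z)$ are the fiber counts of a constructible subset of $Q' \times (\Sh_m P)/R$. Here $Q'=(Q_m \times P_m) \times \Sh_m Q$ records the pair $(b,z)$, and its first factor is constant. By induction, the theorem holds for these counts.

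\medskip\noindent\textit{Part (a).}
Let $y \in Y_l(k)$, and let $a_1,\ldots,a_s$ be all the linear maps $k^l \to k^m$. Put $y'=(a_1,\ldots,a_s,1)y \in Y(W \oplus k^l)$, and regard it as a point of $Y(W \oplus k^n)$ for $n \ge l$. Given $x \in U_{n,y}(k)$, choose $a \colon k^n \to k^m$ with $ax \in U$, and let $a_i$ be the restriction of the map $a$ to $k^l$. Then $(a,1)x \in \Ex(x,y'_i)$, so $y'$ covers $x$. Proposition~\ref{prop:avg}, with $c=1$, now expresses $\# U_{n,y}(k)$ as $q^{\delta(n)-\delta(n+m)}$ times a linear combination of the $N_n(b,y'_i)$. The coefficients do not depend on $n$. This proves (a).

\medskip\noindent\textit{Part (b).}
Apply Lemma~\ref{lem:const} to the finitely many closed sets that define the strata of $Q'$. We obtain a non-empty open $Y^{\sharp} \subset \Sh_m Y$ such that, whenever $z$ and $(1 \oplus g)z$ lie in $Y^{\sharp}$,
\begin{equation} \label{eq:same}
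N_n(b,z)=N_n(b,(1 \oplus g)z) \quad \text{for all } b.
\end{equation}
Choose $l$ with $Y^{\sharp}_l \ne \emptyset$. This is an open subset of $Y_{m+l}$; let $Y^{\circ} \subset Y$ be the open set it generates. Suppose that $y$ and $gy$ lie in $Y^{\circ}_n(k)$. Consider the Zariski open subsets
\[
H=\{a : (a,g)y \in Y^{\sharp}\}, \qquad H'=\{a' : a'g \in H\}
\]
of the affine space $\Hom(k^n,k^m)$. Since $gy \in Y^{\circ}$, there is a linear map $(a',h)$ over $\ol{k}$ with $(a',h)gy \in Y^{\sharp}_l$. Then $(a',1)gy \in Y^{\sharp}$, so $H'$ and $H$ are non-empty. For $a \in H$, the point $(a,1)y$ also lies in $Y^{\sharp}$, because its restriction $(a,g)y$ does.

Replace $k$ by an extension of large degree $e$. For $x \in U_n(k)$, the set $\{a : ax \in U_m\}$ contains the non-vanishing locus of a non-zero polynomial whose degree is bounded independently of $x$ and $e$. So for $e \gg 0$ it meets both $H(k)$ and $H'(k)$, for every $x$. Let $a_1,\ldots,a_s$ be the elements of $H(k)$, and put
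\[
y'=(a_1,\ldots,a_s,1)y, \qquad y''=(a_1,\ldots,a_s,g)y.
\]
Then $y'$ covers each $x \in U_{n,y}(k)$, by means of $(a,1)x$ for a suitable $a \in H(k)$. Similarly $y''$ covers each $x \in U_{n,gy}(k)$, by means of $(a',1)x$ for a suitable $a' \in H'(k)$. Moreover $y'|_W=y''|_W$. Proposition~\ref{prop:avg} and \eqref{eq:same} give $\# U_{n,y}(k)=\# U_{n,gy}(k)$.

Thus the two varieties have the same number of points over $\bF_{q^e}$ for all $e \gg 0$. By the rationality of zeta functions, the difference of the two counts is a linear combination of the $e$th powers of finitely many non-zero complex numbers. It therefore vanishes for $e=1$ as well. \qed

\subsection{Images of rational points}

The strength of a form can drop over a field extension. So the forms of strength at most $r$ over $\bF_q$ are not simply the rational points of the geometric image. They can still be counted.

\begin{corollary} \label{cor:image}
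Let $X \subset Q \times P$ be closed. There are integer-valued polynomials $p_1,\ldots,p_r$ and, for each finite field $\bF_q$ over $\cO$, rational numbers $c_j(q)$ such that
\[
\#\,\pi(X_n(\bF_q))=\sum_{j=1}^r c_j(q)\, q^{p_j(n)} \qquad \text{for all } n \ge 0.
\]
\end{corollary}

\begin{proof}
Let $c$ be the indicator function of the image. By truncation, $c(y)$ does not depend on the level at which $y$ is considered. By Theorem~\ref{thm:count}(b), $c$ is invariant on each stratum of $Q$. By noetherian induction, it suffices to treat $\sum_{y \in U_n(\bF_q)} c(y)$ for some non-empty open subset $U$, independent of $q$, of a given irreducible closed set $Z \subset Q$. We take $U$ inside one stratum, and view $Z$ over the zero functor. If $Z$ has bounded width, use \eqref{eq:width}. Otherwise take $U$ good and use Proposition~\ref{prop:avg} with $s=1$; the covering condition holds by the choice of $m$. The numbers $N_n$ that occur have the required form by Theorem~\ref{thm:count}(a).
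\end{proof}

To obtain the application to strength, take for $X$ the union of the graphs of the maps $(g_i,h_i)_{i \le r} \mapsto \sum_i g_ih_i$, over the finitely many choices of degrees. Slice rank and partition rank are handled in the same way.

\section{Examples} \label{s:ex}

We work over $\bC$, and show that some natural strengthenings of our theorems are false.

\subsection{The group factor is necessary}

Let $X \subset \bA^{(2)}$ be the variety of squares of linear forms. Every non-empty open $\GL$-subset contains $U=X \setminus \{0\}$, and $U_n$ has the homotopy type of $\mathbf{RP}^{2n-1}$. Suppose that $\sigma \colon B \times \bA^{\umu} \to X$, with $B$ irreducible and $\umu$ pure, is locally trivial over each $U_n$ with fiber an affine space. Let $W=\sigma^{-1}(U)$, and let $B'$ be the image of $W$ in $B$, which is open and smooth.

There is an $m$ such that, over each point of $B'$, the complement of $W$ satisfies a non-zero equation of level $m$. Placing this equation on disjoint blocks of basis vectors shows that the complement of $W_n$ in $B' \times \bA^{\umu}_n$ has codimension at least $\lfloor n/m \rfloor$. Hence $H_i(B';\bF_2)=H_i(\mathbf{RP}^{\infty};\bF_2) \ne 0$ for all $i$. This is impossible for a finite dimensional variety.

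\subsection{The fibers need not have bounded dimension}

Let $X \subset \bA^{(3)}$ be the variety of cubics $\ell_1q_1+\ell_2q_2$. The cubics in the ideal of two independent linear forms make up a space of dimension $n^2$, so $n^2 \le \dim X_n \le n^2+2n-4$ for $n \ge 2$. The type of $X$ is contained in $[(1),(1),(2),(2)]$. No $(2)$ can be dropped, for reasons of dimension. No $(1)$ can be dropped, since every cubic in $X$ would then be reducible. The source of any dominant map $B \times \bA^{\umu} \to X$ therefore has dimension at least $n^2+3n$ at level $n$, and its fibers have dimension at least $n+4$.

\subsection{Betti numbers need not obey the formula}

Let $X$ be the variety of symmetric matrices of rank exactly two. Then $X_n$ is homotopy equivalent to the quotient of the Stiefel manifold of 2-frames in $\bC^n$ by $\mathrm{O}(2)$. From the fibration over $B\mathrm{O}(2)$, its rational cohomology is that of the complex $\bQ[z] \otimes \bigwedge(e_{n-1},e_n)$. Here $\deg z=4$ and $\deg e_j=2j-1$, with $de_j=z^{j/2}$ for even $j$ and $de_j=0$ for odd $j$. The first non-zero cohomology of odd degree thus lies in degree $2n-1$ when $n$ is odd, and in degree $2n-3$ when $n$ is even.

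If the Poincar\'e polynomial of $X_n$ had the form $\sum_j c_j(t)\,t^{2p_j(n)}$, with rational functions $c_j$, this degree would eventually be polynomial in $n$. So Theorem~\ref{thm:chev}, which gives such a formula for the virtual Poincar\'e polynomial, does not extend to the actual one.

\end{document}
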